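\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cee}{\mathfrak{c}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\trind}{\operatorname{trind}}
\newcommand{\trInd}{\operatorname{trInd}}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{First countable cosmic spaces of all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In ZFC every non-zero ordinal below~$\cee^+$ is the small inductive dimension
of a first countable cosmic space of covering dimension one.
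No larger ordinal occurs for any cosmic space.
\end{abstract}

\maketitle

\section*{Introduction}

On separable metrizable spaces the functions $\dim$, $\ind$ and $\Ind$ are
equal, and the transfinite extension $\trind$ of~$\ind$ has only countable
ordinals among its values.
A space is \emph{cosmic} if it is regular and has a countable \emph{network},
that is, a countable family of subsets from which all open sets can be obtained
by taking unions, see~\cite{Michael}.
Cosmic spaces satisfy $\dim\le\ind=\Ind$, and Arkhangel'ski\u{\i} asked
in~\cite{Arh} whether the inequality can be strict.
He also posed the problem under additional assumptions, first countability
among them; see the account in~\cite{Leibo1}.

Cosmic spaces with $\dim=1$ and $\ind\ge2$ were obtained by Delistathis and
Watson~\cite{DW} from the Continuum Hypothesis and by Dow and Hart~\cite{DH}
from Martin's Axiom for $\sigma$-centered partial orders.
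Charalambous~\cite{Char} gave a ZFC example with $\dim=1$ and $\ind=2$.
For first countable cosmic spaces, on the other hand, the equality $\dim=\ind$
is claimed in~\cite{Leibo0} and in \cite[Theorem~2.1]{Leibo1}.

We show that equality fails for first countable spaces too, and we determine
exactly how far it can fail.
We write $\dim X=\omega$ if the covering dimension is infinite, and we give a
transfinite dimension the value~$\infty$ if no ordinal bounds it.

\begin{theorem}\label{thm.A}
Let $1\le n\le\omega$ and let $\alpha$ be an ordinal or~$\infty$.
The following are equivalent.
\begin{enumerate}
\item There is a cosmic space $X$ with $\dim X=n$ and $\trind X=\alpha$.
\item There is such a space that is first countable and that is a perfect image
      of a zero-dimensional first countable cosmic space.
\item Either $n\le\alpha<\cee^+$ or $\alpha=\infty$.
\end{enumerate}
\end{theorem}

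The case $n=1$, $\alpha=2$ answers Arkhangel'ski\u{\i}'s question for first
countable spaces in the negative, so the claim quoted above is not correct.
The case $\alpha\ge\omega_1$ shows that a countable network, unlike a countable
base, does not even keep $\trind$ countable.
The second half of~(2) settles a further question.
For stratifiable spaces a $\sigma$-closure-preserving S-network ensures that
$\dim=\Ind$, by results of Leibo and of Oka~\cite{Oka}, and
\cite[Section~2]{Leibo2} records as unknown whether this extends to paracompact
$\sigma$-spaces.
It does not: our examples have countable S-networks.

The large transfinite dimension behaves quite differently.
Whenever it exists it stays under the control of~$\dim$.

\begin{theorem}\label{thm.B}
Let $X$ be a cosmic space with $\trInd X\ne\infty$.
Then $\trInd X<\omega_1$, and $\trInd X\le\omega+\dim X$ if $\dim X$ is finite.
The ordinals that occur as $\trInd X$ for cosmic $X$ with $\dim X=1$ are
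precisely $1,2,\ldots,\omega,\omega+1$, and all occur for first countable~$X$.
\end{theorem}

From \cite{DW} and~\cite{DH} we take the idea of refining a metrizable topology
by copying the graph topology of Kuratowski's function~\cite{Kur} to Cantor sets
that lie in boundaries, and also the argument that keeps $\dim$ equal to one.
Raising $\ind$ by putting an earlier example into every partition is a
classical device, see~\cite{Vop}.
Open sets that are exceptional on only countably many fibres are familiar from
Fedorchuk's resolutions~\cite{Fed}.
The two topologies on $(\omega+1)^\omega$ that we use are the ones behind
Pawlikowski's function from~\cite{CMPS}.

What is new is the position of the Cantor sets.
Each is a graph over an infinite set of coordinates.
This allows us to copy a whole cosmic topology to it, rather than one function,
\emph{without changing the network}, and so the construction can be repeated
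transfinitely often.
The Cantor sets are also pairwise disjoint, which gives first countability and
makes additional axioms unnecessary.

Section~\ref{sec.function} describes our version of Kuratowski's function and
Section~\ref{sec.one} locates one Cantor set in one partition.
Section~\ref{sec.plan} reduces the dimension part of Theorem~\ref{thm.A} to a
single step, which is carried out in Section~\ref{sec.execution}.
The last two sections deal with the perfect maps and with Theorem~\ref{thm.B}.

\subsection*{Conventions}
A \emph{partition} between disjoint closed sets $A$ and~$B$ is the complement of
a union $U\cup V$ of disjoint open sets with $A\subseteq U$ and $B\subseteq V$.
We have $\trInd\emptyset=-1$, and $\trInd X\le\alpha$ if any two disjoint closed
sets have a partition~$P$ between them with $\trInd P<\alpha$.
For $\trind$ one of the two sets is a point; equivalently, one asks for
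arbitrarily small open neighbourhoods whose boundaries have $\trind<\alpha$.
The finite values are those of $\Ind$ and~$\ind$.

We use the following facts, for which we refer to~\cite{Eng}.
Every subspace of a cosmic space is Lindel\"of and perfectly normal, and compact
cosmic spaces are metrizable.
For cosmic spaces $\dim\le\ind=\Ind$, the conditions $\dim=0$ and $\ind=0$ are
equivalent, and the countable closed sum theorem holds for $\dim$ and
for~$\Ind$.
The function $\trind$ is monotone for all subspaces and $\trInd$ is monotone for
closed subspaces.
Finally, the limit of an inverse sequence of separable metrizable spaces with
$\dim\le1$ has $\dim\le1$; this is Nagami's theorem
\cite[Theorem~1.13.4]{Eng}.

\section{Kuratowski's function}
\label{sec.function}

\subsection{Two topologies}

Our underlying set is $Y=(\omega+1)^\omega$.
Let $\rho$ be the product of the order topologies and let $\sigma$ be the
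product of the discrete topologies.
Then $\rho\subseteq\sigma$, the space $(Y,\rho)$ is a Cantor set and
$(Y,\sigma)$ is a copy of the irrationals.
Topological terms applied to~$Y$ refer to~$\rho$ unless another topology is
named.

For $u\in(\omega+1)^{<\omega}$ let $[u]$ be the set of points that extend~$u$.
These sets are closed and every non-empty open set contains one of them.
They form a countable base for~$\sigma$, and hence a network for every topology
between $\rho$ and~$\sigma$.

For $m\le\omega$ define $r_m:Y\to Y$ by
$$
r_m(p)(j)=\begin{cases}p(j)&\text{if $j<m$ and $p(j)<m$,}\\
                       \omega&\text{otherwise.}\end{cases}
$$
Thus $r_\omega$ is the identity and $r_m\circ r_{m'}=r_m$ when $m\le m'$.
For finite~$m$ the map $r_m$ is locally constant, and the sets
$\{q:r_m(q)=r_m(p)\}$, $m<\omega$, form a local base at~$p$.

\begin{proposition}\label{prop.r}
Let $m_i\le\omega$ and $m_i\to\omega$.
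If $p_i\to p$ then $r_{m_i}(p_i)\to p$.
This holds with respect to~$\rho$ and also with respect to~$\sigma$.
\end{proposition}

\begin{proof}
Fix $j$.
If $p(j)$ is finite then eventually $p_i(j)=p(j)$ and $m_i>\max\{j,p(j)\}$, so
that $r_{m_i}(p_i)(j)=p(j)$.
If $p(j)=\omega$, use that $p_i(j)\le r_{m_i}(p_i)(j)\le\omega$.
\end{proof}

\subsection{The function}

For $x\in Y$ let $k(x)$ be the first $j$ with $x(j)=\omega$, and put
$k(x)=\omega$ if there is none.
Define $f:Y\to[-1,1]$ by
$$
f(x)=\sum_{j<k(x)}(-1)^{x(j)}2^{-j-1}.
$$
If $x$ and $x'$ have the same first $m$ coordinates then
$|f(x)-f(x')|\le2^{1-m}$.
This gives the following.

\begin{proposition}\label{prop.cts}
The function $f$ is $\sigma$-continuous, and it is $\rho$-continuous at every
point of~$\omega^\omega$.\qed
\end{proposition}

For $s\in\omega^{<\omega}$ let $\bar s$ be $s$ followed by infinitely many
terms~$\omega$, and put
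$$
I_s=\bigl[f(\bar s)-2^{-|s|},\,f(\bar s)+2^{-|s|}\bigr].
$$
We write $\oo$ for $\bar\emptyset$, the constant sequence~$\omega$; so
$f(\oo)=0$ and $I_\emptyset=[-1,1]$.
The next proposition is immediate from the definitions.

\begin{proposition}\label{prop.intervals}
Let $s\in\omega^{<\omega}$ and $x\in\omega^\omega$.
\begin{enumerate}
\item The points $\overline{s\cat n}$ converge to~$\bar s$ as $n\to\omega$.
\item The interval $I_{s\cat n}$ is the right half of~$I_s$ if $n$ is even and
      the left half if $n$ is odd; in both cases it contains~$f(\bar s)$.
\item The points $\overline{x\restr k}$ converge to~$x$ and the intervals
      $I_{x\restr k}$ shrink to~$f(x)$.\qed
\end{enumerate}
\end{proposition}

\section{Finding one Cantor set}
\label{sec.one}

A \emph{projection} is a map $h:Y\to Y$ of the form $h(p)=p\circ e$, where
$e:\omega\to\omega$ is injective.
Projections are continuous for $\rho$ and for~$\sigma$, and a composition of
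projections is a projection.
A \emph{copy} is a pair $(K,h)$, where $K$ is closed in~$Y$ and $h$ is a
projection that maps $K$ bijectively, hence homeomorphically, onto~$Y$.

We identify $Y$ with $Y^4$ by splitting the coordinates into their residue
classes modulo~$4$, and we write points as $(a,x,w,y)$.
In particular $\oo=(\oo,\oo,\oo,\oo)$.
Put
$$
g(a,x,w,y)=f(x),\qquad F=\{p:g(p)\ge\tfrac12\},\qquad Y_a=\{a\}\times Y^3.
$$
Let $\theta$ be the topology generated by $\rho$ and~$g$.
The space $(Y,\theta)$ is homeomorphic to the graph of~$g$ in $Y\times\R$, so it
is separable and metrizable and its dimension is at most~$1$.

\subsection{A copy in a partition}

\begin{proposition}\label{prop.copy}
Let $a\in Y$ and let $U$ and $V$ be disjoint relatively $\theta$-open subsets
of~$Y_a$ such that $(a,\oo,\oo,\oo)\in U$ and $F\cap Y_a\subseteq V$.
Then there is a copy $(K,h)$ such that $K\subseteq Y_a\setminus(U\cup V)$ and
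$g\restr K$ is continuous.
\end{proposition}

\begin{proof}
We suppress the coordinate $a$ and put $P=Y^3\setminus(U\cup V)$.
Suppose first that $P$ contains a set $\{\bar s\}\times W\times\{y\}$ with $W$
open and non-empty.
Take $u$ with $[u]\subseteq W$ and let $K=\{\bar s\}\times[u]\times\{y\}$.
Then $g$ is constant on~$K$, and for $h$ we take the projection onto the
coordinates of~$w$ from $|u|$ on.
So from now on we assume:
\begin{itemize}
\item[$(*)$] for all $s$ and $y$ the set $\{w:(\bar s,w,y)\notin P\}$ is dense
             in~$Y$.
\end{itemize}

Identify $(Y^3,\theta)$ with the set of points $(x,w,y,f(x))$ in the metrizable
space $Y^3\times\R$, and denote the real coordinate by~$t$.
Since $U$ lies in $\{t<\frac12\}$, neither of the sets $U$ and
$V\cup\{t>\frac12\}$ meets the closure of the other.
So they have disjoint open neighbourhoods $\tilde U$ and $\tilde V$
in~$Y^3\times\R$.
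Call $(s,w,y)$ \emph{cut} if the segment $\{(\bar s,w,y)\}\times I_s$ meets both
$\tilde U$ and~$\tilde V$.
For fixed $s$ this is an open condition on~$(w,y)$.
We need the following observation.
\begin{itemize}
\item[$(**)$] If $(s,w,y)$ is cut and $(\bar s,w,y)\notin P$ then
              $(s\cat n,w,y)$ is cut for some~$n$.
\end{itemize}
Indeed, $(\bar s,w,y,f(\bar s))$ is in one of $\tilde U$ and~$\tilde V$, and
there is $t\in I_s$ such that $(\bar s,w,y,t)$ is in the other.
For all large~$n$ these two points remain in their respective sets when their
first coordinate is changed to~$\overline{s\cat n}$.
If $n$ has the right parity then $I_{s\cat n}$ contains both $f(\bar s)$
and~$t$.

The function $g$ vanishes on $\{\oo\}\times Y^2$, so there are a non-empty
clopen set $W_0$ and a finite sequence~$u$ with
$\{\oo\}\times W_0\times[u]\subseteq U$.
Fix a metric for~$Y$.
We construct locally constant maps $y\mapsto(s_k(y),W_k(y))$ on~$[u]$ such that
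\begin{enumerate}
\item $s_k(y)\in\omega^k$ and $s_{k+1}(y)$ extends $s_k(y)$;
\item $W_k(y)$ is clopen and non-empty, and $W_{k+1}(y)$ is a subset of $W_k(y)$
      of diameter at most~$2^{-k}$;
\item $(s_k(y),w,y)$ is cut for all $w\in W_k(y)$.
\end{enumerate}
We start with $s_0(y)=\emptyset$ and $W_0(y)=W_0$.
Condition~(3) holds because $(\oo,w,y,0)\in\tilde U$ and
$(\oo,w,y,1)\in\tilde V$.

Given stage $k$ and $y\in[u]$, put $s=s_k(y)$.
By $(*)$ and~$(**)$ there are $w\in W_k(y)$ and $n$ such that $(s\cat n,w,y)$ is
cut.
Choose a clopen neighbourhood $W\subseteq W_k(y)$ of~$w$ of diameter at
most~$2^{-k}$, and a clopen neighbourhood $N$ of~$y$ in~$[u]$ on which $s_k$ and
$W_k$ are constant, such that $(s\cat n,w',y')$ is cut for all
$(w',y')\in W\times N$.
Finitely many of the sets~$N$ cover~$[u]$.
We make them disjoint and use the corresponding pairs $(s\cat n,W)$ as the
values at stage~$k+1$.

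Let $x(y)=\bigcup_ks_k(y)$ and let $w(y)$ be the point in $\bigcap_kW_k(y)$.
Both maps are continuous.
By~(3) and Proposition~\ref{prop.intervals}(3) the point
$\bigl(x(y),w(y),y,f(x(y))\bigr)$ is in the closure of~$\tilde U$ and in that
of~$\tilde V$.
It therefore belongs to neither set, and so
$$
K=\{(x(y),w(y),y):y\in[u]\}
$$
is a compact subset of~$P$.
For $h$ we take the projection onto the coordinates of~$y$ from $|u|$ on.
As $x(y)\in\omega^\omega$ for all~$y$, the restriction of~$g$ to~$K$ is
continuous by Proposition~\ref{prop.cts}.
\end{proof}

\subsection{Extending the homeomorphism}

To move a topology from $Y$ to~$K$ without disturbing the points outside~$K$ we
use the following map.

\begin{proposition}\label{prop.R}
For every copy $(K,h)$ there is a map $R:Y\to Y$ such that
\begin{enumerate}
\item $R=h$ on~$K$ and $R$ is locally constant on $Y\setminus K$;
\item $R$ is continuous from $\rho$ to~$\rho$ and from $\sigma$ to~$\sigma$;
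\item for every $p$ there is $m\le\omega$ with $R(p)=r_m(h(p))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m(p)=\sup\{m<\omega:r_m(p)\in r_m[K]\}$ and $R(p)=r_{m(p)}(h(p))$.
As $K$ is closed we have $m(p)=\omega$ if and only if $p\in K$.
If $m(p)=m<\omega$ then $m(q)=m$ for all $q$ with $r_{m+1}(q)=r_{m+1}(p)$.
Since $r_m\circ h$ is locally constant this proves~(1), and with it~(2) at the
points outside~$K$.
If $p_i\to p\in K$, in either topology, then $m(p_i)\to\omega$ and
$h(p_i)\to h(p)$ in that same topology.
So $R(p_i)\to h(p)=R(p)$ by Proposition~\ref{prop.r}.
\end{proof}

\section{The plan}
\label{sec.plan}

\subsection*{The topologies}

For a family $\FF$ of real-valued functions on~$Y$ let $\tau(\FF)$ be the
topology generated by $\rho$ and~$\FF$; it is Tychonoff.
We call $\FF$ \emph{admissible} if
\begin{itemize}
\item[(A1)] every member of $\FF$ is $\sigma$-continuous;
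\item[(A2)] at each point all but countably many members of~$\FF$ are
            $\rho$-continuous;
\item[(A3)] $\dim(Y,\tau(\GG))\le1$ for every finite $\GG\subseteq\FF$;
\item[(A4)] for every $\varphi\in\FF$ there is a projection~$h$ such that each
            value $\varphi(p)$ is equal to
            $\sum_{j<l}(-1)^{h(p)(j)}2^{-j-1}$ for some $l\le k(h(p))$.
\end{itemize}
The last condition will be used only in Section~\ref{sec.remaining}.

\subsection*{The covering dimension}

\begin{proposition}\label{prop.adm}
If $\FF$ is admissible then $(Y,\tau(\FF))$ is cosmic and first countable, and
$\dim(Y,\tau(\FF))\le1$.
\end{proposition}

\begin{proof}
By (A1) we have $\rho\subseteq\tau(\FF)\subseteq\sigma$, so the space is cosmic.
A function that is $\rho$-continuous at~$p$ contributes no new neighbourhoods
of~$p$, so (A2) gives first countability.

The space is hereditarily Lindel\"of, hence any countably many open sets belong
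to $\tau(\GG)$ for some countable $\GG\subseteq\FF$.
This applies in particular to a finite open cover.
Write $\GG$ as an increasing union of finite sets~$\GG_i$.
Then $(Y,\tau(\GG))$ is the limit of the inverse sequence of separable
metrizable spaces $(Y,\tau(\GG_i))$, with identity maps as bonding maps.
By (A3) and Nagami's theorem its dimension is at most~$1$.
So the cover has a finite open refinement in which no point belongs to more than
two members.
\end{proof}

\subsection*{The step}

In Section~\ref{sec.execution} we choose, once and for all, a set~$T$ and copies
$(K_{t,\eta},h_{t,\eta})$ for $t\in T$ and $\eta<\cee$.
Let $R_{t,\eta}$ be the associated maps from Proposition~\ref{prop.R}.
For a sequence $\langle\FF_\eta:\eta<\cee\rangle$ of families we define
\begin{equation}\label{eq.Phi}\tag{\dag}
\Phi\langle\FF_\eta:\eta<\cee\rangle=
\{g\}\cup\{\varphi\circ R_{t,\eta}:t\in T,\ \eta<\cee,\ \varphi\in\FF_\eta\}.
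\end{equation}
The choice will be made so that the following holds.

\begin{proposition}\label{prop.step}
Let each $\FF_\eta$ be admissible and put
$\FF=\Phi\langle\FF_\eta:\eta<\cee\rangle$, $\tau=\tau(\FF)$ and
$\tau_\eta=\tau(\FF_\eta)$.
\begin{enumerate}
\item The family $\FF$ is admissible.
\item Each $h_{t,\eta}$ maps $(K_{t,\eta},\tau)$ homeomorphically onto
      $(Y,\tau_\eta)$.
\item For every $\tau$-partition $P$ between $\oo$ and~$F$ there is $t\in T$
      such that $K_{t,\eta}\subseteq P$ for all~$\eta$.
\item If every $\trind(Y,\tau_\eta)$ is an ordinal and $\beta$ is their
      supremum then $\trind(Y,\tau)=\beta+1$.
\end{enumerate}
\end{proposition}

\subsection*{The inductive dimension}

Granting this proposition we compute the possible dimensions.
We begin with a standard remark:
\begin{itemize}
\item[$(\ddag)$] if $0\le\alpha\le\trind X\ne\infty$ then some closed subspace
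   of~$X$ has $\trind$ equal to~$\alpha$, and likewise for~$\trInd$.
\end{itemize}
Otherwise take a closed subspace whose dimension is least among those
exceeding~$\alpha$.
The partitions that witness its dimension then have dimension less
than~$\alpha$, which is a contradiction.

A cosmic space has at most $\cee$ closed sets.
So by $(\ddag)$ its $\trind$ is either less than~$\cee^+$ or equal to~$\infty$.
Together with $\dim\le\ind$ this proves that (1) implies~(3) in
Theorem~\ref{thm.A}.
That (2) implies~(1) is trivial, so it remains to find the examples.

Let $\HH_0=\emptyset$, so that $\tau(\HH_0)=\rho$.
For $0<\alpha<\cee^+$ let $\HH_\alpha$ be the result of applying $\Phi$ to a
sequence of length~$\cee$ that lists $\{\HH_\gamma:\gamma<\alpha\}$, with
repetitions allowed.
Put $X_\alpha=(Y,\tau(\HH_\alpha))$.
By induction, using Proposition~\ref{prop.step}, each $\HH_\alpha$ is admissible
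and $\alpha\le\trind X_\alpha\ne\infty$; for finite~$\alpha$ we have
$\trind X_\alpha=\alpha$.
By $(\ddag)$ the space $X_\alpha$ has a closed subspace with $\trind$ exactly
$\alpha$.
This subspace is first countable and cosmic and has $\dim\le1$.
If $\alpha\ge1$ then it is not zero-dimensional, so its covering dimension
is~$1$.

For $\alpha=\infty$ write $\Phi(\FF)$ for the value of~$\Phi$ at the constant
sequence~$\FF$.
By~\eqref{eq.Phi} this operation is monotone and commutes with increasing
unions.
So the families $\emptyset,\Phi(\emptyset),\Phi(\Phi(\emptyset)),\ldots$
increase, their union $\HH_\infty$ is admissible, and
$\Phi(\HH_\infty)=\HH_\infty$.
Put $X_\infty=(Y,\tau(\HH_\infty))$.
If $\trind X_\infty$ were an ordinal~$\beta$ then
Proposition~\ref{prop.step}(4) would give $\beta=\beta+1$.
Hence $\trind X_\infty=\infty$, while $\dim X_\infty=1$.

This takes care of $n=1$.
For finite $n\le\alpha$ take the topological sum of the one-dimensional example
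and the cube~$[0,1]^n$.
For $n=\omega\le\alpha$ add all finite-dimensional cubes.
The perfect maps required in Theorem~\ref{thm.A} are supplied in
Section~\ref{sec.remaining}.

\section{The execution}
\label{sec.execution}

We now choose the copies and prove Proposition~\ref{prop.step}.

\subsection{The Cantor sets}

For a countable set $J\subseteq Y\setminus\{\oo\}$ put
$Z_J=(Y\setminus J)\times Y^3$.
Let $T$ be the set of all triples $(J,U,V)$, where $J$ is such a set and $U$
and~$V$ are disjoint relatively $\theta$-open subsets of~$Z_J$ with $\oo\in U$
and $F\cap Z_J\subseteq V$.
As $\theta$ is second countable we have $|T|\le\cee$.

Let $t=(J,U,V)\in T$.
The function $g$ vanishes on the points $(a,\oo,\oo,\oo)$, so $U$ contains this
point for all $a\notin J$ in some neighbourhood of~$\oo$, that is, for
$\cee$~many~$a$.
By a recursion of length~$\cee$ we can therefore pick pairwise distinct points
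$a_{t,\eta}\ne\oo$, for $t=(J,U,V)\in T$ and $\eta<\cee$, such that
$a_{t,\eta}\notin J$ and $(a_{t,\eta},\oo,\oo,\oo)\in U$.
Proposition~\ref{prop.copy} then yields copies $(K_{t,\eta},h_{t,\eta})$ such
that
$$
K_{t,\eta}\subseteq Y_{a_{t,\eta}}\setminus(U\cup V)
\quad\text{and}\quad g\restr K_{t,\eta}\text{ is continuous.}
$$
These sets lie in different fibres, so they are pairwise disjoint.

\subsection{Each Cantor set carries the intended topology}

Let $(K,h,R)$ be the data for one pair~$(t,\eta)$.
The function $g$ is $\rho$-continuous on~$K$.
The functions that come from other pairs are locally constant at the points
of~$K$, by Proposition~\ref{prop.R}(1).
So on~$K$ the topology $\tau$ is generated by $\rho$ and the functions
$\varphi\circ h$ with $\varphi\in\FF_\eta$.
This proves~(2).

\subsection{The new family is admissible}

Condition (A1) follows from Propositions \ref{prop.cts} and~\ref{prop.R}(2).

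A point $p$ belongs to at most one~$K_{t,\eta}$, and the functions that come
from all other pairs are locally constant at~$p$.
For the remaining pair $\varphi\circ R_{t,\eta}$ is $\rho$-continuous at~$p$
whenever $\varphi$ is $\rho$-continuous at~$R_{t,\eta}(p)$.
This gives~(A2).

Let $\GG\subseteq\FF$ be finite.
Its members, other than~$g$, come from finitely many of our Cantor sets.
By the argument for~(2) each of these, with the topology~$\tau(\GG)$, is
homeomorphic to $(Y,\tau(\GG'))$ for a finite subset $\GG'$ of some~$\FF_\eta$.
So each is closed and at most one-dimensional.
The complement of their union is an $F_\sigma$-set on which $\tau(\GG)$ agrees
with $\theta$ or with~$\rho$.
The countable closed sum theorem now yields~(A3).

The function $g$ clearly satisfies~(A4).
Let $\varphi\in\FF_\eta$ satisfy it with the projection~$h'$.
By Proposition~\ref{prop.R}(3) the sequence $h'(R_{t,\eta}(p))$ is obtained from
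$h'(h_{t,\eta}(p))$ by changing some terms into~$\omega$.
Hence $\varphi\circ R_{t,\eta}$ satisfies (A4) with the projection
$h'\circ h_{t,\eta}$.
This proves~(1).

\subsection{Every partition contains the Cantor sets}

Let $Y\setminus P=U\cup V$, where $U$ and $V$ are disjoint members of~$\tau$
with $\oo\in U$ and $F\subseteq V$.
As in the proof of Proposition~\ref{prop.adm} there is a countable
$\GG\subseteq\FF$, with $g\in\GG$, such that $U,V\in\tau(\GG)$.
The other members of $\GG$ come from countably many pairs~$(t,\eta)$; let $J$ be
the set of the corresponding points~$a_{t,\eta}$.
These functions are locally constant at every point of~$Z_J$, so $\tau(\GG)$ and
$\theta$ agree on~$Z_J$.
It follows that $t^*=(J,U\cap Z_J,V\cap Z_J)$ belongs to~$T$.
Each $K_{t^*,\eta}$ lies in~$Z_J$ and misses $U\cup V$, which proves~(3).

\subsection{The dimension goes up by exactly one}

By (2) and~(3) every partition between $\oo$ and~$F$ has $\trind\ge\beta$.
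Therefore $\trind(Y,\tau)\ge\beta+1$.

For the upper bound we describe the neighbourhoods of a point~$p$.
If $p$ is in none of the Cantor sets then its $\theta$-open neighbourhoods~$B$
form a local base for~$\tau$ at~$p$.
Otherwise $p\in K=K_{t,\eta}$ for a unique pair; write $h=h_{t,\eta}$ and
$R=R_{t,\eta}$.
The map $R$ is continuous from $\tau$ to~$\tau_\eta$, and a local base at~$p$ is
formed by the sets $B\cap R^{-1}[W]$, where $B$ is a $\theta$-open neighbourhood
of~$p$ and $W$ is a $\tau_\eta$-open neighbourhood of~$h(p)$.
As $R$ is locally constant outside~$K$ we have
$$
\Fr_\tau R^{-1}[W]\subseteq K\cap h^{-1}[\Fr_{\tau_\eta}W].
$$

First let $M\subseteq Y$ be zero-dimensional with respect to~$\theta$; we claim
that $\trind(M,\tau)\le\beta$.
For $p\in M$ we can take arbitrarily small $B$ and~$W$ such that $B\cap M$ is
$\theta$-clopen in~$M$ and $\trind\Fr_{\tau_\eta}W<\beta$.
The boundary in~$M$ of the resulting neighbourhood is empty in the first case
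above.
In the second it is contained in $K\cap h^{-1}[\Fr_{\tau_\eta}W]$, so by~(2) it
has $\trind<\beta$.
This proves the claim.

Now let $p\in Y$ be arbitrary.
We can take arbitrarily small $B$ such that $\Fr_\theta B$ is at most
zero-dimensional with respect to~$\theta$.
The $\tau$-boundary of the resulting neighbourhood is contained
in~$\Fr_\theta B$ in the first case and in $K\cup\Fr_\theta B$ in the second.
The set $K$ is $\theta$-closed and $\theta$ agrees with $\rho$ on it, so by the
sum theorem $K\cup\Fr_\theta B$ is zero-dimensional with respect to~$\theta$.
By the claim the boundary has $\trind\le\beta$.
Thus $\trind(Y,\tau)\le\beta+1$, and the proof of Proposition~\ref{prop.step} is
complete.

\section{The remaining properties of the examples}
\label{sec.remaining}

\subsection{They are perfect images of zero-dimensional spaces}

\begin{proposition}\label{prop.perfect}
If $\FF$ is admissible then $(Y,\tau(\FF))$ is a perfect image of a
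zero-dimensional first countable cosmic space.
\end{proposition}

\begin{proof}
Let $L=\omega\cup\{\omega',\omega''\}$ be the compactification of~$\omega$ in
which the even numbers converge to~$\omega'$ and the odd numbers to~$\omega''$.
The function $n\mapsto(-1)^n$ has a continuous extension $\varepsilon$ to~$L$.
Let $Z=L^\omega$ and let $\pi:Z\to Y$ be the continuous surjection that replaces
$\omega'$ and $\omega''$ by~$\omega$ in every coordinate.
The graph $\tilde Z$ of~$\pi$ is closed in $Z\times(Y,\tau(\FF))$.
So it is first countable and cosmic and, because $Z$ is compact, its projection
onto $(Y,\tau(\FF))$ is perfect.

The topology of $\tilde Z$ is generated by that of~$Z$ and the functions
$\varphi\circ\pi$, for $\varphi\in\FF$.
Thus $\tilde Z$ embeds into the product of~$Z$ and the graphs of these functions
in $Z\times\R$, and it suffices to show that each graph is zero-dimensional.
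Let $p\mapsto p\circ e$ be the projection given by~(A4) for~$\varphi$.
The graph of $\varphi\circ\pi$ is covered by the graphs of the continuous
functions
$$
z\mapsto\sum_{j<l}\varepsilon\bigl(z(e(j))\bigr)2^{-j-1},\qquad l\le\omega.
$$
These are countably many zero-dimensional compact sets, so the sum theorem
applies.
\end{proof}

The property in Proposition~\ref{prop.perfect} passes to closed subspaces and to
countable topological sums, and cubes have it.
This completes the proof of Theorem~\ref{thm.A}.

\subsection{They have countable S-networks}

A network of closed sets is an \emph{S-network} if for any two disjoint closed
sets $A$ and~$B$ it has a subfamily whose union is closed, contains~$A$ and
misses~$B$.
Let $\pi$ be a perfect map from a zero-dimensional cosmic space onto~$X$ and let
$\mathcal N$ be a countable network of closed sets for its domain.
Then $\{\pi[N]:N\in\mathcal N\}$ is a network of closed sets for~$X$.
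Given $A$ and~$B$, take a clopen set~$C$ that contains $\pi^{-1}[A]$ and misses
$\pi^{-1}[B]$.
The closed set $\pi[C]$ is the union of the sets $\pi[N]$ with $N\subseteq C$,
so we have an S-network.
Being countable it is $\sigma$-closure-preserving, and cosmic spaces are
paracompact $\sigma$-spaces.
This answers the question from~\cite{Leibo2}.

\subsection{The decomposition theorem fails completely}

\begin{proposition}
The one-dimensional space $X_\infty$ is not the union of countably many
zero-dimensional subspaces.
\end{proposition}

\begin{proof}
Let $M_0,M_1,\ldots$ be zero-dimensional subspaces.
In a hereditarily normal space any two disjoint closed sets have a partition
between them that misses a given subspace with $\Ind\le0$, see
\cite[Section~2.2]{Eng}.
Take such a partition between $\oo$ and~$F$ that misses~$M_0$.
By Proposition~\ref{prop.step} it contains a set~$K_0$ with a bijection onto~$Y$
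that is a homeomorphism both for~$\rho$ and for~$\tau(\HH_\infty)$.
We can therefore repeat the argument inside~$K_0$, and so on.
We get a decreasing sequence of non-empty $\rho$-compact sets~$K_i$ with
$K_i\cap M_i=\emptyset$.
A point of their intersection is in no~$M_i$.
\end{proof}

\section{The large inductive dimension}

In this section we prove Theorem~\ref{thm.B}.
The first two propositions adapt to cosmic spaces the classical arguments of
Smirnov and Sklyarenko on infinite-dimensional spaces, for which see
\cite[Chapters 6 and~7]{Eng}.

\subsection{The upper bound}

\begin{proposition}\label{prop.kernel}
If $X$ is cosmic and $\trInd X\ne\infty$ then $X$ has a compact subset~$K$ such
that every closed set disjoint from~$K$ has finite~$\Ind$.
\end{proposition}

\begin{proof}
Call a set \emph{bad} if it is the union of a discrete family $\{F_i:i\ge1\}$ of
closed sets with $\Ind F_i\ge i$.
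There are no bad sets.
For otherwise take one with least $\trInd$, and choose disjoint closed sets
$A_i,B_i\subseteq F_i$ such that every partition in~$F_i$ between them has
$\Ind\ge i-1$.
Every partition in $\bigcup_iF_i$ between $\bigcup_iA_i$ and $\bigcup_iB_i$ then
contains a bad set, and this contradicts minimality.

Let $C_i$ be the closed set of points all of whose neighbourhoods have
$\Ind\ge i$, and let $K=\bigcap_iC_i$.
Every sequence of points $x_i\in C_i$ has a cluster point, necessarily in~$K$.
If not then a subsequence would form an infinite closed discrete set, and by
normality we could expand it to a discrete family of closed neighbourhoods,
whose union would be bad.
It follows that $K$ is countably compact, hence compact.
It also follows that a closed set~$H$ disjoint from~$K$ misses some~$C_i$.
Then $H$ is covered by countably many closed sets with $\Ind<i$, so
$\Ind H<i$.
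\end{proof}

\begin{proposition}\label{prop.bound}
Let $K$ be a closed subset of a cosmic space~$X$ such that every closed set
disjoint from~$K$ has finite~$\Ind$.
If $\trInd K\le\beta$, where $\beta\ge0$, then $\trInd X\le\omega+\beta$.
\end{proposition}

\begin{proof}
We use induction on~$\beta$.
Let $A$ and $B$ be disjoint closed sets.
Take disjoint relatively open subsets $U$ and~$V$ of~$K$ that contain $A\cap K$
and $B\cap K$, with $\trInd(K\setminus(U\cup V))<\beta$.
Neither of $A\cup U$ and $B\cup V$ meets the closure of the other.
So by hereditary normality there is a partition~$P$ between $A$ and~$B$ with
$P\cap K\subseteq K\setminus(U\cup V)$.
If $P\cap K$ is empty then $\Ind P$ is finite.
Otherwise the induction hypothesis gives
$\trInd P\le\omega+\trInd(P\cap K)<\omega+\beta$.
\end{proof}

The set $K$ in Proposition~\ref{prop.kernel} is compact and metrizable and
$\trInd K\ne\infty$.
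Hence $\trInd K<\omega_1$, see \cite[Section~7.1]{Eng}.
If $\dim X$ is finite then $\Ind K=\dim K\le\dim X$.
Both bounds in Theorem~\ref{thm.B} now follow from
Proposition~\ref{prop.bound}.

\subsection{The bound is attained in dimension one}

Let $S$ be the topological sum of the spaces $X_i$, $1\le i<\omega$, from
Section~\ref{sec.plan}, together with an extra point~$*$ whose basic
neighbourhoods are the complements of finite unions of summands.
The function $g$ is continuous on each summand.
Let $X\subseteq S\times[-1,1]$ be the union of $K=\{*\}\times[-1,1]$ and the
graphs of~$g$ over the summands.
This space is first countable and cosmic, and $\dim X=1$ by the sum theorem.

As $K$ is compact, a closed subset of~$X$ that is disjoint from~$K$ meets only
finitely many of the graphs, and so it has finite~$\Ind$.
By Proposition~\ref{prop.bound} we get $\trInd X\le\omega+1$.
Now let $P$ be a partition between the set of points with second coordinate at
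most~$0$ and the set of points with second coordinate at least~$\frac12$.
Its trace on the graph over~$X_{i+1}$ is a partition between $\oo$ and~$F$, so by
Proposition~\ref{prop.step} it contains a closed copy of~$X_i$.
Hence $\Ind P\ge i$ for all~$i$, and $\trInd X=\omega+1$.
By $(\ddag)$ the values $1,2,\ldots,\omega$ are taken by closed subspaces
of~$X$, all of which have covering dimension~$1$.
This completes the proof of Theorem~\ref{thm.B}.

We do not know whether the bound $\omega+\dim X$ is attained when
$\dim X\ge2$.

\end{document}
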